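\documentclass[12pt]{amsart}
\usepackage{a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}

\title[Steiner's theorem on negative real bases]{A short proof of Steiner's theorem on expansions with negative real bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Steiner determined which integer sequences are the $(-\beta)$-expansion of $\frac{-\beta}{\beta+1}$ for some $\beta>1$.
We give a short, self-contained proof of this theorem.
The base is found by a connectedness argument, and its uniqueness comes from integrating one explicit identity.
The monotonicity of the expansion as a function of~$\beta$ follows from these two facts.
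\end{abstract}
\maketitle

\section{Introduction}
The expansions in a real base $\beta>1$ defined by R\'enyi~\cite{Renyi} are governed by a single sequence, the expansion of~$1$, and Parry~\cite{Parry} found a lexicographic criterion for a sequence to play this role in some base.
For the negative base~$-\beta$, Ito and Sadahiro~\cite{IS} use the map
\[
T_{-\beta}(x) = -\beta x - \big\lfloor \tfrac{\beta}{\beta+1} - \beta x \big\rfloor
\quad \mbox{on} \quad \big[\tfrac{-\beta}{\beta+1}, \tfrac{1}{\beta+1}\big).
\]
The \emph{$(-\beta)$-expansion} of~$x$ is the sequence of digits $\big\lfloor \frac{\beta}{\beta+1} - \beta\, T_{-\beta}^{n-1}(x) \big\rfloor$, $n\ge1$.
The governing sequence is now the $(-\beta)$-expansion of~$\frac{-\beta}{\beta+1}$, which we denote by~$\bd_\beta$.

All words and sequences in this paper consist of non-negative integers.
We write $|w|$ for the length of a word~$w$, $\overline{w}$ for $www\cdots$, $\{v,w\}^\omega$ for the set of infinite concatenations of $v$ and~$w$, and $\sigma$ for the shift.
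Sequences $\bb=b_1b_2\cdots$ and $\bc=c_1c_2\cdots$, as well as words of equal length, are compared in the \emph{alternating lexicographic order}: $\bb\prec\bc$ means that $(-1)^n(b_n-c_n)>0$ for the first~$n$ with $b_n\ne c_n$.
Let $\varphi$ be the morphism $0\mapsto1$, $1\mapsto100$, and let
\[
\bu=\lim_{n\to\infty}\varphi^n(1)=10011100100\cdots.
\]
Steiner~\cite{Steiner} considered the following conditions on a sequence $\ba=a_1a_2\cdots$:
\begin{align}
&\sigma^k\ba\preceq\ba \quad\mbox{for all}\ k\ge1, \label{e:max}\\
&\ba\succ\bu, \label{e:u}\\
&\ba\notin\{a_1\cdots a_k,\ a_1\cdots a_{k-1}(a_k{-}1)0\}^\omega\setminus\{\overline{a_1\cdots a_k}\} \label{e:b1}\\
&\hspace{10em}\mbox{whenever}\ k\ge1\ \mbox{and}\ \overline{a_1\cdots a_k}\succ\bu, \nonumber\\
&\ba\notin\{a_1\cdots a_k0,\ a_1\cdots a_{k-1}(a_k{+}1)\}^\omega \label{e:b2}\\
&\hspace{10em}\mbox{whenever}\ k\ge1\ \mbox{and}\ \overline{a_1\cdots a_{k-1}(a_k{+}1)}\succ\bu. \nonumber
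\end{align}
We reprove all three theorems of his paper, keeping their numbers.
The second one is the main result.

\begin{theorem}\label{t:base}
If $\ba$ satisfies \eqref{e:max} and~\eqref{e:u}, then exactly one $\beta>1$ has the property that
\begin{equation}\label{e:closed}
\sum_{j=1}^\infty\frac{a_j}{(-\beta)^j}=\frac{-\beta}{\beta+1}
\quad\mbox{and}\quad
\frac{-\beta}{\beta+1}\le\sum_{j=1}^\infty\frac{a_{k+j}}{(-\beta)^j}\le\frac{1}{\beta+1}
\quad\mbox{for all}\ k\ge1.
\end{equation}
\end{theorem}

\begin{theorem}\label{t:main}
Conditions \eqref{e:max}--\eqref{e:b2} hold if and only if $\ba=\bd_\beta$ for some $\beta>1$.
This $\beta$ is determined by~$\ba$.
\end{theorem}

\begin{theorem}\label{t:order}
For $\beta,\gamma>1$, the inequalities $\beta<\gamma$ and $\bd_\beta\prec\bd_\gamma$ are equivalent.
\end{theorem}

In~\cite{Steiner}, Theorem~\ref{t:order} is derived from the admissibility criterion of~\cite{IS} and an estimate of lap numbers.
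Most of the work then goes into Theorem~\ref{t:base}.
A simultaneous induction on five statements shows that the bases compatible with $a_1\cdots a_n$ form a non-empty interval, and small bases require a separate analysis that rests on results of Liao and Steiner~\cite{LS}.
Another approach is due to Nguema Ndong~\cite{NN}, who obtains $\log\beta$ as the entropy of the subshift defined by~$\ba$.
It involves a recurrence for the number of words in this subshift, the classification of the cases with zero entropy, and a study of the order properties of evaluation in base~$-\beta$.

The proof given here counts no words, needs no admissibility criterion, and does not examine the set of bases compatible with a prefix.
Existence is obtained by covering a half-line of bases with two non-empty closed sets, which must meet (Lemma~\ref{l:exist}).
For uniqueness, we show that a second, larger base would be an eigenvalue of a transfer operator exceeding the norm of that operator (Lemma~\ref{l:unique}).
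Both arguments treat all $\beta>1$ alike.
The sequence~$\bu$ enters only as the limit of~$\bd_\beta$ for $\beta\to1$ (Lemma~\ref{l:limit}).

No result from the literature is assumed, but several ideas are borrowed.
Lemma~\ref{l:exist} is modelled on the intermediate value theorem of kneading theory~\cite{MT}, and bounds on the values of tails similar to those in its proof occur in~\cite[Section~3]{EM}.
The function~$h$ in Lemma~\ref{l:unique} has the shape of the invariant densities in \cite{Parry,Gora,IS}.
For positive bases, the relation between eigenvalues and zeros of the digit series is known, as are eigenfunctions of this shape; see \cite{Suzuki,Vepstas}.
The inequality in Lemma~\ref{l:loops} is a case of a familiar bound for the spectral radius of non-negative integer matrices, cf.~\cite{Penner}.
Lemma~\ref{l:limit} is due to Liao and Steiner~\cite{LS}; we prove it by the usual renormalization of skew tent maps, cf.~\cite{MV}.
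Finally, the block decomposition in Lemma~\ref{l:loops} and the passage from Theorem~\ref{t:base} to Theorem~\ref{t:main} follow~\cite[Section~4]{Steiner}.

\section{Proof of Theorem~\ref{t:order}}
Let $\beta>1$.
Translation by $\frac{\beta}{\beta+1}$ turns $T_{-\beta}$ into
\[
T:\,[0,1)\to[0,1),\quad x\mapsto\beta(1-x)-\lfloor\beta(1-x)\rfloor.
\]
The digit produced at~$x$ is $\lfloor\beta(1-x)\rfloor$, and $\bd_\beta$ is the sequence of digits along the orbit of~$0$.
For $x,y\in[0,1]$ and an integer $c\ge0$, draw an arrow
\[
x\xrightarrow{c}y\quad\mbox{if}\quad\beta(1-x)=c+y.
\]
Let $R_\beta$ be the set of labels of infinite paths starting at~$0$.
Exactly one of these paths avoids the point~$1$, namely the $T$-orbit of~$0$, and its label is~$\bd_\beta$.

For a bounded sequence~$\bb$, put
\[
\pi_\beta(\bb)=\frac{\beta}{\beta+1}+\sum_{j=1}^\infty\frac{b_j}{(-\beta)^j}.
\]
Then
\begin{equation}\label{e:rec}
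\beta\big(1-\pi_\beta(\bb)\big)=b_1+\pi_\beta(\sigma\bb).
\end{equation}
Thus $x_n=\pi_\beta(\sigma^n\bb)$ solves the recurrence $\beta(1-x_{n-1})=b_n+x_n$, and it is the only bounded solution because $\beta>1$.
In particular, an infinite path is determined by its label, and a bounded sequence~$\ba$ lies in~$R_\beta$ if and only if \eqref{e:closed} holds.

If $\bb$ and $\bd_\beta=d_1d_2\cdots$ first differ at position~$n$, then $\pi_\beta(\bd_\beta)=0$ gives
\begin{equation}\label{e:diff}
\pi_\beta(\bb)=\frac{(b_n-d_n)+\big(\pi_\beta(\sigma^n\bb)-T^n(0)\big)}{(-\beta)^n}.
\end{equation}
For $\bb=\sigma^k\bd_\beta$, the second term in the numerator has modulus less than~$1$, so $\bb\succ\bd_\beta$ would imply $T^k(0)=\pi_\beta(\bb)<0$.
Hence $\bd_\beta$ satisfies~\eqref{e:max}.

For a word $w=w_1\cdots w_k$ with $w_k\ge1$, we write $w'=w_1\cdots w_{k-1}(w_k{-}1)0$, as in~\cite{CS}.

\begin{lemma}\label{l:loops}
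If $0$ is not periodic under~$T$, then its orbit is the only infinite path starting at~$0$.
If $0$ has least period~$p$, then $\bd_\beta=\overline{w}$ with $|w|=p$ and $w_p\ge1$, every infinite path starting at~$0$ first returns to~$0$ after reading $w$ or~$w'$, and $\beta^p\ge2$.
\end{lemma}

\begin{proof}
If $x<1$ and $T(x)\ne0$, then the only arrow from~$x$ leads to~$T(x)$.
If $T(x)=0$, then $c=\beta(1-x)$ is a positive integer, and a path through~$x$ continues with
\begin{equation}\label{e:choice}
x\xrightarrow{c}0\qquad\mbox{or}\qquad x\xrightarrow{c-1}1\xrightarrow{0}0.
\end{equation}
This proves everything except the inequality.

Let $X=\{0,T(0),\ldots,T^{p-1}(0)\}$, and let $\Lambda$ be the set of distances between consecutive points of $X+\mathbb{Z}$.
It has at most $p$ elements, each of which is a distance between two points of $X\cup\{1\}$.
As $x\mapsto\beta(1-x)$ maps $X\cup\{1\}$ into $X+\mathbb{Z}$, every element of $\beta\Lambda$ is a sum of elements of~$\Lambda$.
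Let $\ell=\min\Lambda$.
A sum that is smaller than~$2\ell$ has only one term.
So $\beta^p<2$ would put the $p+1$ numbers $\ell,\beta\ell,\ldots,\beta^p\ell$ successively into~$\Lambda$, which is impossible.
\end{proof}

\begin{lemma}\label{l:unique}
If $1<\beta<\gamma$, then $R_\beta\cap R_\gamma=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $\ba\in R_\beta\cap R_\gamma$.
Let $0=x_0,x_1,x_2,\ldots$ be its path for the smaller base~$\beta$, and define the bounded function
\[
h(x)=\sum_{n\ge0:\ x_n<x}(-\gamma)^{-n}\qquad(x\le1),
\]
which vanishes for $x\le0$.
Let $x\in(0,1)$ be different from all~$x_n$.
The inequality $x_n<1-\frac{j+x}{\beta}$ means that $j<a_{n+1}+x_{n+1}-x$.
It holds for $a_{n+1}$ integers $j\ge0$ if $x_{n+1}<x$, and for $a_{n+1}+1$ of them otherwise.
Therefore
\[
\sum_{j\ge0}h\Big(1-\frac{j+x}{\beta}\Big)
=\sum_{n\ge0}\frac{a_{n+1}+1}{(-\gamma)^n}-\sum_{n\ge0:\ x_{n+1}<x}\frac{1}{(-\gamma)^n}
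=\gamma+\gamma\,\big(h(x)-1\big)=\gamma\,h(x),
\]
where the sum involving the digits equals $\frac{\gamma^2}{\gamma+1}+\frac{\gamma}{\gamma+1}=\gamma$ because $\pi_\gamma(\ba)=0$.
Taking absolute values and integrating, we get
\[
\gamma\int_0^1|h|\le\sum_{j\ge0}\int_0^1\Big|h\Big(1-\frac{j+x}{\beta}\Big)\Big|\,dx
=\beta\int_{-\infty}^1|h|=\beta\int_0^1|h|.
\]
Hence $h=0$ almost everywhere.
On the other hand,
\[
\lim_{x\to0+}h(x)=\sum_{n\ge0:\ x_n=0}(-\gamma)^{-n}.
\]
This limit is~$1$ if the path never returns to~$0$.
Otherwise, by Lemma~\ref{l:loops}, the visits to~$0$ are at least $p$ steps apart, with $\gamma^p>\beta^p\ge2$, and the limit is at least $1-\sum_{j\ge1}\gamma^{-jp}>0$.
In both cases $h$ is positive on an interval, a contradiction.
\end{proof}

\begin{lemma}\label{l:exist}
If $\ba$ satisfies~\eqref{e:max} and $\ba\succeq\bd_\alpha$ for some $\alpha>1$, then $\ba\in R_\beta$ for some $\beta\ge\alpha$.
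\end{lemma}

\begin{proof}
By~\eqref{e:max}, all digits of~$\ba$ are at most~$a_1$.
The functions $\beta\mapsto\pi_\beta(\sigma^k\ba)$ thus have a common bound and a common Lipschitz constant on $[\alpha,\infty)$, so that
\[
e(\beta)=\sup_{k\ge0}\ \operatorname{dist}\big(\pi_\beta(\sigma^k\ba),[0,1]\big)
\]
is finite and continuous there.
Let $\bb=\sigma^k\ba$ with $k\ge0$.
From~\eqref{e:rec} and $b_1\ge0$, we have
\begin{equation}\label{e:upper}
\pi_\beta(\bb)\le1+e(\beta)/\beta.
\end{equation}
In the numerator of~\eqref{e:diff}, the first term is a non-zero integer and the second has modulus at most $1+e(\beta)$.
Consequently,
\begin{equation}\label{e:sign}
\pi_\beta(\bb)\ge-e(\beta)/\beta\quad\mbox{if}\ \bb\preceq\bd_\beta,
\qquad
\pi_\beta(\bb)\le e(\beta)/\beta\quad\mbox{if}\ \bb\succeq\bd_\beta,
\end{equation}
the case $\bb=\bd_\beta$ being trivial.
Consider the closed sets
\[
E=\{\beta\ge\alpha:\,e(\beta)=0\},\qquad F=\{\beta\ge\alpha:\,\pi_\beta(\ba)\le e(\beta)\}.
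\]
If $\ba\succeq\bd_\beta$, then $\beta\in F$ by~\eqref{e:sign}.
If $\ba\preceq\bd_\beta$, then $\sigma^k\ba\preceq\bd_\beta$ for all $k\ge0$, so \eqref{e:upper} and~\eqref{e:sign} give $e(\beta)\le e(\beta)/\beta$, i.e., $\beta\in E$.
Thus $E\cup F=[\alpha,\infty)$.
Moreover, $F$ contains~$\alpha$, and $E$ contains all large~$\beta$ because $\bd_\beta$ begins with~$\lfloor\beta\rfloor$.
Since $[\alpha,\infty)$ is connected, there is some $\beta\in E\cap F$.
For this base, $\pi_\beta(\sigma^k\ba)\in[0,1]$ for all $k\ge0$ and $\pi_\beta(\ba)\le0$, hence $\ba\in R_\beta$.
\end{proof}

To prove Theorem~\ref{t:order}, let $\beta<\gamma$.
If we had $\bd_\beta\succeq\bd_\gamma$, then Lemma~\ref{l:exist} would give $\bd_\beta\in R_\lambda$ for some $\lambda\ge\gamma>\beta$, contrary to Lemma~\ref{l:unique}.
So $\bd_\beta\prec\bd_\gamma$.
The converse follows because both orders are total.

\section{Proof of Theorem~\ref{t:base}}
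It remains to relate the hypothesis of Lemma~\ref{l:exist} to~\eqref{e:u}.

\begin{lemma}\label{l:limit}
Let $n\ge0$.
If $1<\beta\le3/2$ and $\beta^{|\varphi^n(1)|}<2$, then $\bd_\beta$ begins with~$\varphi^n(1)$.
In particular, $\bd_\beta\to\bu$ digit by digit as $\beta\to1$.
\end{lemma}

\begin{proof}
Write $x\overset{v}{\longmapsto}y$ if the first $|v|$ digits along the $T$-orbit of~$x$ form the word~$v$ and $T^{|v|}(x)=y$.
Call a pair of non-empty words $(v,w)$ a \emph{tent} if, for some $\delta\in(0,\frac12)$,
\[
x\overset{v}{\longmapsto}\beta^{|v|}(\delta-x)\quad\mbox{for}\ 0\le x<\delta,
\qquad
x\overset{w}{\longmapsto}\beta^{|w|}(x-\delta)\quad\mbox{for}\ \delta<x<2\delta.
\]
The pair $(1,00)$ is a tent, with $\delta=1-1/\beta\le1/3$.
Indeed, on $[0,\delta)$ the digit is~$1$ and $T(x)=\beta(\delta-x)$, while on $(\delta,1)$ the digit is~$0$.
For $\delta<x<2\delta$, we have $T(x)=\beta(1-x)>2-\beta>\delta$, so the next digit is again~$0$ and $T^2(x)=\beta^2(x-\delta)$.

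If $(v,w)$ is a tent and $\mu=\beta^{|v|}<2$, then $(vw,vv)$ is a tent.
To see this, put $\eta=(1-1/\mu)\,\delta<\delta/2$.
The map $x\mapsto\mu(\delta-x)=\delta+\mu(\eta-x)$ sends $[0,\eta)$ into $(\delta,2\delta)$ and $(\eta,2\eta)$ into $(0,\delta)$.
Hence
\[
x\overset{vw}{\longmapsto}\beta^{|w|}\mu\,(\eta-x)\quad\mbox{for}\ 0\le x<\eta,
\qquad
x\overset{vv}{\longmapsto}\mu^2(x-\eta)\quad\mbox{for}\ \eta<x<2\eta.
\]

For $(v,w)=(\varphi^j(1),\varphi^j(00))$, we have $(vw,vv)=(\varphi^{j+1}(1),\varphi^{j+1}(00))$.
By induction, $(\varphi^n(1),\varphi^n(00))$ is a tent, and taking $x=0$ proves the lemma.
\end{proof}

Now let $\ba$ satisfy \eqref{e:max} and~\eqref{e:u}.
The inequality $\ba\succ\bu$ is decided by finitely many digits, so $\ba\succ\bd_\alpha$ for $\alpha$ close to~$1$, by Lemma~\ref{l:limit}.
Lemma~\ref{l:exist} provides a base $\beta>1$ with $\ba\in R_\beta$, which is~\eqref{e:closed}, and Lemma~\ref{l:unique} shows that there is no other.
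This proves Theorem~\ref{t:base}.

\begin{remark}
The polynomials in~$\beta$ that describe the orbit of the endpoint need not be monotone when $\beta$ is small.
This is identified in \cite[Remark~1]{Steiner} as the main obstacle, and as a gap in an earlier argument of G\'ora~\cite{Gora}.
It does not affect the proof above: Lemma~\ref{l:exist} uses only continuity in~$\beta$, and Lemma~\ref{l:unique} compares two bases without looking at those in between.
\end{remark}

\section{Proof of Theorem~\ref{t:main}}
Conditions \eqref{e:b1} and~\eqref{e:b2} together are equivalent to
\begin{equation}\label{e:blocks}
\ba\notin\{w,w'\}^\omega\setminus\{\overline{w}\}
\quad\mbox{for all}\ w=w_1\cdots w_k\ \mbox{with}\ w_k\ge1\ \mbox{and}\ \overline{w}\succ\bu.
\end{equation}
Indeed, \eqref{e:b1} is the case where the first block of~$\ba$ is~$w$ (it holds trivially if $a_k=0$), and \eqref{e:b2} is the case where the first block is~$w'$.

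We have seen that $\bd_\beta$ satisfies~\eqref{e:max}.
It also satisfies~\eqref{e:u}, since $\beta\mapsto\bd_\beta$ is strictly increasing by Theorem~\ref{t:order} and tends to~$\bu$ as $\beta\to1$ by Lemma~\ref{l:limit}.
The uniqueness of~$\beta$ is contained in Theorem~\ref{t:order}.

Assume that $\ba$ satisfies \eqref{e:max}, \eqref{e:u} and~\eqref{e:blocks}.
By Theorem~\ref{t:base}, we have $\ba\in R_\beta$ for some $\beta>1$.
If $\ba\ne\bd_\beta$, then Lemma~\ref{l:loops} gives $\ba\in\{w,w'\}^\omega\setminus\{\overline{w}\}$ with $\overline{w}=\bd_\beta\succ\bu$, which is excluded by~\eqref{e:blocks}.
So $\ba=\bd_\beta$.

It remains to verify \eqref{e:blocks} for $\ba=\bd_\beta$.
Let $\ba\in\{w,w'\}^\omega$, with $w$ as in~\eqref{e:blocks}.
We claim that the path of~$\ba$ is at~$0$ at the end of each block.
This suffices: the word~$w'$ ends with the digit~$0$, the only arrow into~$0$ with label~$0$ comes from~$1$, and the path of~$\bd_\beta$ avoids~$1$.
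Thus no block is~$w'$, and $\ba=\overline{w}$.

If $\ba=\overline{w'}$, then the claim holds because the $n$-th point of the path is $\pi_\beta(\sigma^n\ba)$.
Otherwise some block is~$w$.
Both kinds of blocks begin with $w_1\cdots w_{k-1}$, so $\ba$ contains $w\,w_1\cdots w_{k-1}$ and therefore every cyclic shift $r=r_1\cdots r_k$ of~$w$.
By~\eqref{e:max},
\[
r_1\cdots r_{k-1}\preceq a_1\cdots a_{k-1}=w_1\cdots w_{k-1}.
\]
Equality forces $r=w$, as these words have the same sum of digits.
So $\overline{r}\preceq\overline{w}$ in every case, i.e., $\overline{w}$ satisfies~\eqref{e:max}.
Theorem~\ref{t:base} gives $\gamma>1$ with $\overline{w}\in R_\gamma$.
By periodicity, $w$ labels a path from $0$ to~$0$ for the base~$\gamma$, and so does~$w'$ by~\eqref{e:choice}.
Concatenating these paths shows that $\ba\in R_\gamma$, with a path that is at~$0$ at the end of each block.
Since $\gamma=\beta$ by Lemma~\ref{l:unique}, the claim follows, and Theorem~\ref{t:main} is proved.

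\begin{thebibliography}{Ngu16}

\bibitem[CS18]{CS}
\'E.~Charlier and W.~Steiner, \emph{Permutations and negative beta-shifts}, Internat. J. Found. Comput. Sci. \textbf{29} (2018); arXiv:1702.00652.

\bibitem[EM15]{EM}
S.~Elizalde and K.~Moore, \emph{Patterns of negative shifts and beta-shifts}, arXiv:1512.04479.

\bibitem[G\'or07]{Gora}
P.~G\'ora, \emph{Invariant densities for generalized $\beta$-maps}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 1583--1598.

\bibitem[IS09]{IS}
S.~Ito and T.~Sadahiro, \emph{Beta-expansions with negative bases}, Integers \textbf{9} (2009), A22, 239--259.

\bibitem[LS12]{LS}
L.~Liao and W.~Steiner, \emph{Dynamical properties of the negative beta-transformation}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 1673--1690; arXiv:1101.2366.

\bibitem[MT88]{MT}
J.~Milnor and W.~Thurston, \emph{On iterated maps of the interval}, Dynamical systems, Lecture Notes in Math., vol.~1342, Springer, 1988, pp.~465--563.

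\bibitem[MV91]{MV}
M.~Misiurewicz and E.~Visinescu, \emph{Kneading sequences of skew tent maps}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{27} (1991), 125--140.

\bibitem[Ngu16]{NN}
F.~Nguema Ndong, \emph{On the Lyndon dynamical system}, Adv. in Appl. Math. \textbf{78} (2016); arXiv:1707.07730.

\bibitem[Par60]{Parry}
W.~Parry, \emph{On the $\beta$-expansions of real numbers}, Acta Math. Acad. Sci. Hungar. \textbf{11} (1960), 401--416.

\bibitem[Pen91]{Penner}
R.~C. Penner, \emph{Bounds on least dilatations}, Proc. Amer. Math. Soc. \textbf{113} (1991), 443--450.

\bibitem[R\'en57]{Renyi}
A.~R\'enyi, \emph{Representations for real numbers and their ergodic properties}, Acta Math. Acad. Sci. Hungar. \textbf{8} (1957), 477--493.

\bibitem[Ste13]{Steiner}
W.~Steiner, \emph{Digital expansions with negative real bases}, Acta Math. Hungar. \textbf{139} (2013), 106--119; arXiv:1112.1183.

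\bibitem[Suz24]{Suzuki}
S.~Suzuki, \emph{Non-leading eigenvalues of the Perron--Frobenius operators for beta-maps}, arXiv:2410.00411.

\bibitem[Vep18]{Vepstas}
L.~Vepstas, \emph{On the beta transformation}, arXiv:1812.10593.

\end{thebibliography}
\end{document}
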